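# How Often Do Stable Matchings with Transfers Exist under Distributional Constraints?

Claude

*Autonomous unpublished manuscript*

## Abstract

We study many-to-one matching markets with transfers in which firms face overlapping hiring quotas. Stable arrangements can fail to exist in such markets, and we determine how often they do. As the number of workers with independent random values grows, the probability of existence converges to an explicit constant: the volume of a zonotope divided by the determinant of the substitution matrix. The constant equals one exactly when a unimodularity condition holds. The same formula gives the probability of a Walrasian equilibrium in large economies with indivisible goods and arbitrary complementarities.

We then let the number of firms grow in the symmetric logit model and find a sharp threshold. Below it, the probability has a positive limit, which we compute. Above it, the probability is exponentially small, and it also tends to zero when firms have a fixed, sufficiently large size. For a capacity and ceilings on two crossing groups, with four equally represented types, the threshold is an employment rate of two thirds.

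## 1 Introduction

Hiring rules often refer to several attributes at once. A firm may have a fixed number of positions, one target for the gender composition of its staff, and another for their ethnic or regional composition. A worker then counts toward several quotas whose groups cross. This makes workers complements even when the firm values them additively, since dismissing one worker can make room for two others.

Jalota, Ostrovsky, and Pavone [1] study such markets when salaries are flexible. They show by linear programming duality that stable arrangements exist under hierarchical and polymatroid constraints, and they give a market with crossing quotas that has none. They ask how far the linear programming approach reaches once the substitutes condition fails.

A counterexample does not tell a regulator whether failure is rare or typical. One might expect it to be rare, because equilibria exist in continuum economies whatever the complementarities [2]. We show that this expectation is wrong, and we compute the probability of failure.

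### 1.1 Our Contributions

We allow each firm any totally unimodular system of quotas, which includes any union of two hierarchies. We prove three results.

First, we give an exact formula for the limiting probability that a stable arrangement exists (Theorem 1). It depends only on how densely workers lie near indifference between each pair of options. If three or more firms have the same binding quotas, the limit is one exactly when those quotas amount to fixed headcounts for disjoint groups (Corollary 1). The formula also applies to exchange economies with arbitrary preferences over bundles (Corollary 2), where it gives a quantitative form of the unimodularity theorem [3, 4].

Second, we evaluate the formula for many symmetric firms with logit values (Theorem 2). The answer is governed by the spectral radius ρ of a matrix that counts how many marginal workers are displaced when one marginal worker moves to another firm. For ρ < 1 we obtain a closed-form positive limit. For ρ > 1 the probability decays exponentially in the number of firms.

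Third, for ρ > 1 we show that stable arrangements fail to exist with high probability when the number of firms grows and their size stays fixed above a constant (Theorem 3).

**Organization.** Section 2 discusses earlier work and Section 3 sets out the model. Section 4 proves the formula, Section 5 treats many firms, and Section 6 concludes. Three auxiliary lemmas are proved in the appendix.

## 2 Related Literature

Existence with transfers goes back to Shapley and Shubik [5] and Kelso and Crawford [6]. Bikhchandani and Mamer [7] related it to the integrality of a linear program. Kojima, Sun, and Yu [8] characterized the constraints that preserve substitutability, and [1] developed the duality approach from which we start. Danilov, Koshevoy, and Murota [3] and Baldwin and Klemperer [4] showed that unimodularity decides whether a class of preferences always has an equilibrium. These are worst-case results. To our knowledge, no formula for the limiting probability of existence outside the unimodular case was known.

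Work on large markets with transfers restores existence by passing to a continuum [2] or by relaxing feasibility [9]. We keep the market finite and the quotas exact. Without transfers, stable matchings with couples exist with high probability when couples are rare [10, 11]. They can fail to exist with probability bounded away from zero when couples are a constant fraction of the market [11].

Our proofs borrow several ideas. Representing the fractional solutions of a basis by a finite group is due to Gomory [12]. Our count of price vectors is of Kac–Rice type, and zonotope volumes arise in the same way for Poisson hyperplane processes [13]. Weighting bases by squared determinants, and comparing the total with the number of bases, goes back to Kalai [14]; see also [15, 16]. Our count of bases uses cycle reversals in the spirit of Gioan [17], together with a depth-first search in the spirit of Krivelevich and Sudakov [18].

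## 3 Model, Definitions, and a Criterion for Stability

### 3.1 General Model

There are firms $1,\dots,k$ and $n$ workers. Option $0$ means remaining unmatched. Each worker $w$ has a type $t(w)$ in a finite set $T$ and a match value $\alpha_{wf}$ with each firm. The match value is the sum of the two sides' values, and $\alpha_{w0}=0$. Firms have linear preferences.

Firm $f$ has a $0/1$ matrix $A_f$, with one row per quota and one column per type. A set of workers with type counts $y$ is *feasible* for $f$ if $A_fy\le\lambda^n_f$, where $\lambda^n_f$ is a vector of nonnegative integer ceilings. We assume that each $A_f$ is totally unimodular. This holds when its quota groups form two hierarchies [19].

Let $H$ be the set of all quotas of all firms. Let $a_{tf}\in\mathbb Z^H$ be column $t$ of $A_f$, padded with zeros, and put $a_{t0}=0$. We call $a_{tj}$ the *use* of option $j$ by type $t$.

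Workers are drawn independently. A worker has type $t$ with probability $q_t>0$. Given her type, her values have a positive continuous density $\varphi_t(\alpha)=O((1+|\alpha|)^{-k-2})$ on $\mathbb R^k$. Her values may be correlated across firms. Ceilings satisfy $\lambda^n/n\to\lambda$.

### 3.2 Definitions

An arrangement consists of disjoint feasible sets $D_f$ and worker payoffs $u_w$, with $u_w=0$ for unmatched workers. These payoffs determine the salaries. Firm $f$ receives $v_f=\sum_{w\in D_f}(\alpha_{wf}-u_w)$. We use the stability notion of [1], in the form given by their Lemma 1.

**Definition 1 (Stable Arrangement).** An arrangement is *stable* if $u\ge0$ and $\sum_{w\in D}(\alpha_{wf}-u_w)\le v_f$ for every firm $f$ and every set $D$ feasible for it.

At quota prices $p\in\mathbb R^H$, a worker's *best options* maximize $\alpha_{wj}-p\cdot a_{t(w)j}$. Let $P_{tj}(p)$ be the probability that $j$ is best for type $t$. Expected use is $D(p)=\sum_{t,j}q_tP_{tj}(p)a_{tj}$.

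**Definition 2 (Regular Quotas).** The vector $\lambda$ is *regular* if there is $p^*\ge0$, with support $K$, such that $D_h(p^*)=\lambda_h$ for $h\in K$, $D_h(p^*)<\lambda_h$ for $h\notin K$, and each firm's rows in $K$ are linearly independent. The quotas in $K$ are *binding*.

A *margin* is a triple $e=(t,i,j)$ consisting of a type and two options $i<j$. Its *intensity* is
$$\nu_e(p)=q_t\int_{\{\alpha:\ i\text{ and }j\text{ are both best at }p\}}\varphi_t ,$$
where we integrate in the coordinates $(\alpha_\ell-\alpha_i)_{\ell\ne i,j}$. It measures the density of type-$t$ workers who are about to switch between $i$ and $j$.

Given a set $K$ of quotas, the *direction* $d_e$ of a margin is $a_{tj}-a_{ti}$ restricted to $K$. A *basis* $B$ is a set of $|K|$ margins with linearly independent directions. We also write $B$ for the matrix with these directions as columns. Put $\nu_B=\prod_{e\in B}\nu_e$ and
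$$Z_i(p)=\sum_{\text{bases }B}|\det B|^i\,\nu_B(p)\quad(i=0,1,2),\qquad J(p)=\sum_e\nu_e(p)\,d_ed_e^{\top}.$$
We always take $K$ to be the support of $p$. Empty determinants equal one. The number $Z_1$ is the volume of the zonotope $\sum_e[0,\nu_ed_e]$, and the Cauchy–Binet formula gives
$$Z_2=\det J. \tag{1}$$

**Lemma 1 (Smooth Demand and Generic Regularity).** *The intensities are positive and continuous. The map $D$ is continuously differentiable, and the $K\times K$ block of its derivative is $-J$. Almost every $\lambda>0$ is regular.*

The proof is in Appendix A.1.

### 3.3 A Linear Programming Criterion

Consider the program
$$\max\sum_{w,j}\alpha_{wj}x_{wj}\quad\text{s.t.}\quad x\ge0,\qquad\sum_{j=0}^kx_{wj}=1\ \ \forall w,\qquad\sum_{w,j}x_{wj}a_{t(w)j}\le\lambda^n. \tag{LP}$$
By duality, a feasible $x$ is optimal exactly when some $p\ge0$ *supports* it. This means that $x$ uses only best options at $p$ and fills every quota with a positive price. Such a $p$ supports every optimal solution.

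**Lemma 2 (Stability and Integrality).** *A stable arrangement exists if and only if (LP) has an integral optimal solution.*

*Proof.* The "if" direction is Lemma 3 of [1]. Take supporting prices $p$ and give each worker her best net value. Then $v_f=p_f\cdot\lambda_f^n$, and no feasible set yields more.

Conversely, in a stable arrangement $D_f$ maximizes $\sum_{w\in D}(\alpha_{wf}-u_w)$ over feasible sets. By total unimodularity it also maximizes this objective over fractional feasible sets. Every feasible $x$ therefore has value at most $\sum_wu_w+\sum_fv_f$, which is the value of the arrangement. ∎

## 4 The Probability that a Stable Arrangement Exists

We state the main result and two consequences, and then give the proof.

**Theorem 1 (Existence Probability).** *If $\lambda$ is regular, then*
$$\lim_{n\to\infty}\Pr[\text{a stable arrangement exists}]=\Psi:=\frac{\sum_B|\det B|\,\nu_B(p^*)}{\sum_B(\det B)^2\,\nu_B(p^*)}=\frac{Z_1(p^*)}{\det J(p^*)}.$$

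**Corollary 1 (When Size Restores Existence).** *We have $0<\Psi\le1$, with $\Psi=1$ exactly when every basis has determinant $\pm1$. Suppose that $k\ge3$ and the binding rows of every firm form the same matrix $A$. Then $\Psi=1$ if and only if the distinct nonzero columns of $A$ are linearly independent.*

*Proof.* The first claim follows from the formula. If the distinct nonzero columns are independent, they form a lattice basis. In that basis the nonzero directions form a direct sum of graph incidence matrices with one row deleted, so all bases have determinant $\pm1$.

Otherwise, choose a column basis $a_1,\dots,a_r$ and another column $a=\sum_ic_ia_i$ with $c_1,c_2\in\{\pm1\}$. We name types by their columns. Take the margins $(a_i,0,f)$ for all $(i,f)$ except $(1,1),(2,1),(1,2),(2,3)$. Add the four margins $(a,0,1)$, $(a_1,1,2)$, $(a_2,1,3)$ and $(a,2,3)$.

Use the coordinates $x_f=c_1\,p_f\cdot a_1$ and $y_f=c_2\,p_f\cdot a_2$. Modulo the first group, the four added directions are, up to sign,
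$$x_1+y_1,\qquad x_1-x_2,\qquad y_1-y_3,\qquad x_2-y_3 .$$
Their determinant is $\pm2$. ∎

**Corollary 2 (Exchange Economies).** *Let $n$ quasilinear buyers be drawn as above. Their options are bundles $a_{tj}\in\mathbb Z^m$ of indivisible goods, with $a_{t0}=0$, that together generate $\mathbb Z^m$. Suppose the integer supply satisfies $\lambda^n/n\to D(p^*)$ for some $p^*\in\mathbb R^m$. Then the probability of an exactly market-clearing Walrasian equilibrium tends to $\Psi$, computed with $K$ equal to the set of all goods.*

For example, take two goods and logit values under which all four bundles are equally popular. The six margins have equal intensity. Their directions are $(1,0)$ twice, $(0,1)$ twice, $(1,1)$ and $(1,-1)$. Hence $\Psi=14/16=7/8$.

*Proof sketch for Theorem 1.* At a basic price vector, $|K|$ workers are indifferent between two options. The chance that their margins form $B$ carries a Jacobian factor $|\det B|$. These workers can fill $|\det B|$ essentially different residual quota vectors. All of them are asymptotically equally likely, and only one is filled integrally. By (1), these cases account for all the probability.

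*Proof of Theorem 1.* Put $m=|K|$. We restrict prices, uses and ceilings to $K$ until Step 3. By total unimodularity and the independence of the binding rows, the uses generate $\mathbb Z^m$. In particular, $J=J(p^*)$ is positive definite.

By Lemma 1 and the inverse function theorem, there are $p_n\to p^*$ with $D(p_n)=\lambda^n/n$. Fix $R>0$ and put $U_n=p_n+n^{-1/2}[-R,R]^m$. Fix a vector $\eta$ with rationally independent coordinates.

**Step 1: disjoint events.** For a basis $B$, let
$$Y(B)=\{y\in\mathbb Z^m:\ B^{-1}(y+\epsilon\eta)\in(0,1)^m\text{ for all small }\epsilon>0\}.$$
No coordinate of $B^{-1}\eta$ vanishes, so $Y(B)$ consists of the lattice points of a half-open parallelepiped. It is thus a set of representatives of $\mathbb Z^m/B\mathbb Z^m$. It has $|\det B|$ elements, and $B^{-1}y$ is integral for exactly one of them.

For $y\in Y(B)$, let $E(B,y)$ be the event that some $p\in U_n$ has the following properties.

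- For each $(t,i,j)\in B$, one worker of type $t$ has exactly the best options $i$ and $j$.
- Each of the other $n-m$ workers has a unique best option.
- The total use of those other workers is $\lambda^n-y-\sum_{(t,i,j)\in B}a_{ti}$.

Consider the convex function $\Phi(p)=\sum_w\max_j(\alpha_{wj}-p\cdot a_{t(w)j})$. On $E(B,y)$, the parallelepiped $-\partial\Phi(p)$ contains $\lambda^n+\epsilon\eta$ in its interior for all small $\epsilon>0$. So $p$ is the unique minimizer of $\Phi(p)+p\cdot(\lambda^n+\epsilon\eta)$ for all small $\epsilon>0$. The market therefore determines $p$, the indifferent workers, $B$ and $y$. In particular, the events $E(B,y)$ are disjoint.

**Step 2: their probabilities.** There are $(n)_m=n(n-1)\cdots(n-m+1)$ ways to name the indifferent workers. Their value differences $\alpha_{wj}-\alpha_{wi}$ form the vector $B^\top p$. Changing variables from these differences to $p$, and integrating out their other values, gives
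$$\Pr[E(B,y)]=(n)_m\,|\det B|\int_{U_n}\nu_B(p)\,\Pr\Big[S_{n-m}(p)=\lambda^n-y-\sum_{(t,i,j)\in B}a_{ti}\Big]\,dp. \tag{2}$$
Here $S_{n-m}(p)$ is the total use of $n-m$ independent workers at $p$.

One worker's use has a fixed finite support, which contains $0$ and generates $\mathbb Z^m$. Its point probabilities are bounded away from zero near $p^*$. Hence, on $[-\pi,\pi]^m$, its characteristic function has modulus at most $e^{-c|\xi|^2}$ for some $c>0$, uniformly near $p^*$. Fourier inversion gives the usual local limit theorem:
$$\sup_{p\in U_n,\ x\in\mathbb Z^m}\Big|\,n^{m/2}\Pr[S_{n-m}(p)=x]-g\big((x-\mathbb ES_{n-m}(p))/\sqrt n\big)\Big|\to0 .$$
Here $g$ is the centered Gaussian density whose covariance is that of one worker's use at $p^*$.

For $p=p_n+z/\sqrt n$ we have $\mathbb ES_{n-m}(p)=\lambda^n-\sqrt n\,Jz+o(\sqrt n)$, uniformly over $z\in[-R,R]^m$. Substituting in (2),
$$\Pr[E(B,y)]\to|\det B|\,\nu_B(p^*)\int_{[-R,R]^m}g(Jz)\,dz. \tag{3}$$
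The integral tends to $1/\det J$ as $R\to\infty$.

**Step 3: existence on each event.** On $E(B,y)$, give each worker with a unique best option that option. Give the worker on margin $e=(t,i,j)$ the fraction $(B^{-1}y)_e$ of option $j$ and the remainder of option $i$. This fills the binding quotas exactly.

Since $U_n$ shrinks to $p^*$, with high probability only $o(n)$ workers have a best option somewhere in $U_n$ that differs from their choice at $p^*$. The other quotas are then slack by the law of large numbers, and $p>0$ on $K$. So $p$ supports this solution.

Every optimal solution is supported by $p$, and $B$ is invertible, so the optimum is unique. By Lemma 2, outside an event of probability $o(1)$, a stable arrangement exists on $E(B,y)$ exactly when $B^{-1}y$ is integral.

Summing (3) and letting $R\to\infty$ gives
$$\liminf\Pr[\text{existence}]\ge\frac{Z_1}{\det J},\qquad\liminf\Pr[\text{nonexistence}]\ge\frac{Z_2-Z_1}{\det J}.$$
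By (1) the two bounds add up to one, which proves the theorem. ∎

*Proof of Corollary 2.* Replace the last constraint of (LP) by an equality and let prices have either sign. An equilibrium exists exactly when this program has an integral optimum [7]. The proof above used total unimodularity only for Lemma 2 and to show that the uses generate $\mathbb Z^m$. It therefore applies here. ∎

## 5 A Sharp Threshold in Markets with Many Firms

### 5.1 The Logit Market and Main Results

Every firm now has the same totally unimodular $0/1$ matrix $A$, with $r$ independent rows and nonzero columns $a_t$. We use logit values, as in Choo and Siow [20]:
$$\alpha_{wf}=b_{t(w)}-\log k+g_{wf}-g_{w0},$$
where the $g_{wj}$ are independent standard Gumbel variables. Then $P_{tf}=P_{t0}\,e^{b_t-p_f\cdot a_t}/k$. The density of type-$t$ workers whose best options are a given set $S$ of $\ell+1$ options is
$$q_t\int_{\mathbb R}\prod_{j\in S}(P_{tj}e^{-x})\,e^{-e^{-x}}dx=q_t\,\ell!\prod_{j\in S}P_{tj}. \tag{4}$$
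In particular, $\nu_{(t,i,j)}=q_tP_{ti}P_{tj}$.

Fix a positive vector $p^\circ\in\mathbb R^r$ and put $p^*=(p^\circ,\dots,p^\circ)$. The *employment rate* $\theta_t=1-P_{t0}(p^*)$ does not depend on $k$. Put $\omega_t=q_t\theta_t$ and give each firm the ceilings $\lfloor(n/k)A\omega\rfloor$. These quotas are regular, and all of them bind. Write $\Psi_k$ for the limit in Theorem 1, and put
$$G=\sum_t\omega_ta_ta_t^\top,\qquad\Gamma=\sum_t(1-\theta_t)\,\omega_ta_ta_t^\top .$$

Draw a set $\beta$ of $r$ types with independent columns, with probability $\prod_{t\in\beta}\omega_t/\det G$. These probabilities sum to one by Cauchy–Binet. Write $a_t=\sum_{s\in\beta}c_\beta(t,s)a_s$, with $c_\beta(t,s)=0$ for $s\notin\beta$. All coefficients lie in $\{0,\pm1\}$. Define the *displacement matrix*
$$M_{ts}=\theta_t\,\Pr[c_\beta(t,s)\ne0],$$
and let $\rho$ be its spectral radius.

**Theorem 2 (Sharp Threshold).**

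*(a) If $\rho<1$, then* $\displaystyle\lim_{k\to\infty}\Psi_k=\sqrt{\frac{\det(I-M)\,\det G}{\det\Gamma}}>0.$

*(b) If $\rho>1$, then $\Psi_k\le e^{-ck}$ for some $c>0$ and all large $k$.*

Theorem 2 lets $n$ grow before $k$. The negative conclusion does not depend on this order.

**Theorem 3 (Firms of Bounded Size).** *Suppose $\rho>1$. There is $N_0$ such that the following holds for every fixed $N\ge N_0$. If the number of workers is Poisson with mean $Nk$ and each firm has ceilings $\lfloor NA\omega\rfloor$, then the probability that a stable arrangement exists tends to zero as $k\to\infty$.*

**Example 1 (Two Crossing Attributes).** Each firm has a capacity, a ceiling on men, and a ceiling on members of a majority group. The four types have columns $(1,1,1)$, $(1,1,0)$, $(1,0,1)$ and $(1,0,0)$. Suppose they have equal shares and a common employment rate $\theta$.

Then $M$ has diagonal entries $3\theta/4$ and other entries $\theta/4$. Its eigenvalues are $3\theta/2$ once and $\theta/2$ three times. For $\theta<2/3$,
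$$\lim_k\Psi_k=\sqrt{\frac{(1-3\theta/2)(1-\theta/2)^3}{(1-\theta)^3}} .$$
This is about $0.92$ at $\theta=0.5$ and $0.73$ at $\theta=0.6$. For $\theta>2/3$, $\Psi_k$ is exponentially small.

**Significance of Theorem 2.** Every rule that fails the independence condition of Corollary 1 has such a threshold. For a common employment rate $\theta$, the matrix $(\omega_tM_{ts})$ is symmetric. Hence $\rho$ is at least the $\omega$-weighted average row sum of $M$. Each row sum is at least $\theta$, and some row sum is larger if the distinct columns of $A$ are dependent. With $\omega$ fixed up to scale, $\rho$ therefore exceeds one at some employment rate below one.

### 5.2 Random Selections

Both parts of Theorem 2 rest on a way of sampling bases firm by firm. We describe it for any $p\ge0$ with support $K$, since Theorem 3 needs this generality.

Let $A^f$ consist of the rows of $A$ that belong to $K$ at firm $f$, with columns $a^f_t$. Put $G_f=\sum_tq_tP_{tf}\,a_t^f(a_t^f)^\top$, and let $\Delta$ be the block diagonal matrix with blocks $G_f$. A *selection* is drawn as follows, with all choices independent.

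- Each firm $f$ draws a set $\beta_f$ of types forming a column basis of $A^f$, with probability $\prod_{t\in\beta_f}(q_tP_{tf})/\det G_f$. The pairs $(f,t)$ with $t\in\beta_f$ are its *slots*.
- Each slot $(f,t)$ draws a *target* $j\in\{0,\dots,k\}$ with probability $P_{tj}$. The slot *holds* the type-$t$ margin between $f$ and $j$. If $j=f$, it holds the zero vector.

Let $C$ be the matrix indexed by slots whose $((f,t),(f',s))$ entry is $c_{\beta_{f'}}(t,s)$ if $f'$ is the target of $(f,t)$, and zero otherwise. Here the coefficients are computed in $A^{f'}$. The nonzero entries are the arcs of a digraph on the slots. A directed cycle is *simple* if its slots belong to distinct firms. Its *sign* is the product of its entries.

We record three facts.

**(S1)** Each basis $B$ arises from some number $\mathrm{sel}(B)\ge|\det B|$ of selections, and each of these has probability $\nu_B/\det\Delta$. Indeed, in the Laplace expansion of $\det B$ along the firms' blocks of rows, the nonzero terms correspond to these selections and equal $\pm1$.

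**(S2)** The directions held by a selection have determinant $\pm\det(I-C)$. This follows by writing them in the lattice basis formed by the uses of the slots.

**(S3)** A simple cycle can be *reversed* by passing each of its margins to its target firm. Each firm on the cycle exchanges one type along a nonzero coefficient. The result is again a selection, and it holds the same margins.

### 5.3 Below the Threshold

Take $p=p^*$ and define the signed matrix $\widetilde M_{ts}=\theta_t\,\mathbb E\,c_\beta(t,s)$.

**Lemma 3 (Few Cycles).** *Let $\rho<1$. With probability $1-O(1/k)$, all cycles are simple and no two share a firm. The probability that there is no simple cycle of positive sign tends to $\sqrt{\det(I-M)\det(I-\widetilde M)}$.*

The proof is in Appendix A.2.

*Proof of Theorem 2(a).* By (S1) and (S2),
$$Z_1=\det\Delta\cdot\mathbb E\big[\,|\det(I-C)|/\mathrm{sel}\,\big].$$
The ratio is taken to be zero when the determinant vanishes, and it always lies in $[0,1]$.

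Suppose there are $\ell$ cycles, all simple, with no two sharing a firm. Then $\det(I-C)$ is the product of $1-\mathrm{sign}$ over the cycles. It is $0$ if some cycle is positive, and $2^\ell$ otherwise.

In the second case we claim that $\mathrm{sel}=2^\ell$. Any set of cycles can be reversed. Conversely, any selection with the same margins arises by passing some set of margins to their targets. At each firm, the coefficients of the incoming types on the outgoing types form a nonsingular matrix. The two can therefore be matched along arcs, so the passed margins form a union of cycles. This proves the claim. By Lemma 3,
$$Z_1/\det\Delta\to\sqrt{\det(I-M)\det(I-\widetilde M)}. \tag{5}$$

For every $p$, the formula $\nu_{(t,i,j)}=q_tP_{ti}P_{tj}$ gives
$$J=\Delta-\sum_tq_t\bar a_t\bar a_t^\top,\qquad\bar a_t=\sum_fP_{tf}\,a_{tf}|_K . \tag{6}$$
At $p^*$, the matrix $J$ acts as $\Gamma/k$ on vectors that are constant across firms, and as $G/k$ on their orthogonal complement. Hence $\det J/\det\Delta=\det\Gamma/\det G$.

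Finally, expand $\det(G+x\omega_sa_ta_s^\top)$ both by Cauchy–Binet and as a rank-one update. Comparing coefficients of $x$ gives $\mathbb E\,c_\beta(t,s)=\omega_sa_s^\top G^{-1}a_t$. By Sylvester's determinant identity,
$$\det(I-\widetilde M)=\det\Big(I-G^{-1}\sum_t\theta_t\omega_ta_ta_t^\top\Big)=\det\Gamma/\det G.$$
Together with (5), this gives the stated limit. ∎

### 5.4 Above the Threshold

Call $p\ge0$ *$\delta$-typical* if $\sum_j|P_{tj}(p)-P_{tj}(p^*)|\le\delta$ for every $t$. Call a firm *ordinary* if $|P_{tf}-\theta_t/k|\le\sqrt\delta/k$ for every $t$.

At a $\delta$-typical price, at most $|T|\sqrt\delta\,k$ firms are not ordinary. For small $\delta$, the formula for $P_{tf}/P_{t0}$ shows that an ordinary firm has $p_f$ close to $p^\circ$. It therefore has $A^f=A$, and the law of $\beta_f$ is within $O(\sqrt\delta)$ of the law of $\beta$.

Theorem 2(b) is the case $p=p^*$ of the following lemma.

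**Lemma 4 (Exponential Gap).** *If $\rho>1$, there are $c,\delta_0>0$ such that $Z_1(p)\le e^{-ck}Z_2(p)$ for all large $k$ and all $\delta_0$-typical $p$.*

*Proof.* **Step 1: reduction to counting bases.** Put $\kappa=\min_tP_{t0}$, which is bounded away from zero. By (6) and Cauchy–Schwarz, $J\succeq\kappa\Delta$. Since $\Delta-J$ has rank at most $|T|$, we get $Z_2\ge\kappa^{|T|}\det\Delta$. Also $Z_1^2\le Z_0Z_2$. It is therefore enough to show that $Z_0/\det\Delta$ is exponentially small.

**Step 2: marking margins.** Independently mark each margin between two firms. It is *plain* with probability $1-2\sigma$, and it *favors* each of its two firms with probability $\sigma$. A slot is *misplaced* if its margin favors its target. A simple cycle is *improving* if one of its slots is misplaced and the others are plain.

Reversing an improving cycle reduces the number of misplaced slots. Every marked basis thus arises from at least one selection with no improving cycle. By (S1),
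$$Z_0/\det\Delta\le\Pr[\text{the marked selection has no improving cycle}]. \tag{7}$$

**Step 3: a search.** Since $\limsup_L(\operatorname{tr}M^L)^{1/L}=\rho>1$, we can fix $L$, a type $\tau$ and $\sigma>0$ with $(1-2\sigma)^L(M^L)_{\tau\tau}>3$. Put $Q=Lr^L$. We keep a stack of type-$\tau$ slots whose targets and marks are unrevealed. One round proceeds as follows.

1. Remove the top slot and call it generation $0$. If the stack is empty, use a fictitious type-$\tau$ slot with an independent target and mark.
2. For $i=0,\dots,L-1$, reveal the targets and marks of generation $i$, one slot at a time. When a plain slot targets an unvisited ordinary firm, visit that firm and reveal its basis. The successors of the slot join generation $i+1$.
3. Push the type-$\tau$ slots of generation $L$ onto the stack. They are the *children* of the removed slot.

A round visits at most $Q$ firms and pushes at most $Q$ slots. We run $n_0=\lfloor\zeta k/Q\rfloor$ rounds.

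Given the past, a round can be coupled with $L$ generations of a branching process with mean matrix $(1-2\sigma)M$. The coupling fails with probability $O(Q(\zeta+\sqrt{\delta_0}))$. For small $\zeta$ and $\delta_0$, each round therefore pushes at least two slots in conditional expectation. By Azuma's inequality, except with exponentially small probability, the stack has at least $n_0/4$ slots throughout the second half of the rounds.

**Step 4: closing a cycle.** Every slot on the stack is a child of an ancestor of the top slot. When the stack has $n_0/4$ slots, the top slot thus has at least $n_0/(4Q)-1$ ancestors that are not fictitious. They are type-$\tau$ slots on a plain path through distinct firms, and this path leads to the top slot.

If the top slot is misplaced and targets the firm of one of these ancestors, it closes an improving cycle, because $c_\beta(\tau,\tau)=1$ whenever $\tau\in\beta$. Its target and mark are still unrevealed. So this happens with conditional probability at least
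$$\sigma\Big(\frac{\theta_\tau}{k}\Big(\frac{n_0}{4Q}-1\Big)-\delta_0\Big).$$
If $\delta_0$ is small compared with $\theta_\tau\zeta/Q^2$, this is bounded below by a positive constant. There are linearly many such rounds, so the right side of (7) is exponentially small. ∎

### 5.5 Firms of Bounded Size

We now prove Theorem 3. The number of prices is proportional to the number of workers, so the local limit theorem no longer applies. Instead, we compare the probability of existence with a quantity that is at most one.

Put $n=Nk$. Constants in $O(\cdot)$ depend only on $A,q,b,p^\circ$. Call an array $(Y_{tf})$ of worker counts *$\delta$-typical* if $\sum_{t,f}|Y_{tf}-N\omega_t|\le\delta n$.

A *tie pattern* lists the type and the set of best options of each worker who has several best options. A worker with $\ell+1$ best options contributes $\ell$ directions, namely the differences from one of these options. Almost surely, at every $p$ the directions of the tie pattern, restricted to the support of $p$, are linearly independent. Otherwise some value differences that have a joint density would satisfy one of finitely many nontrivial linear equations. In particular, at most $rk$ workers are tied.

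**Lemma 5 (Typical Outcomes).** *Fix $\delta>0$ and a sufficiently large $N$. With probability tending to one as $k\to\infty$, the following holds. If $p$ supports an integral optimum of (LP), then $p$ is $\delta$-typical, and so are the counts of the workers who are not tied at $p$.*

The proof is in Appendix A.3.

*Proof of Theorem 3.* We choose $\epsilon>0$ small, then $\delta\le\delta_0$ small in terms of $\epsilon$, and then $N$ large.

**Step 1: a canonical price.** Suppose a stable arrangement exists, and take an integral optimum of (LP). Fix a positive $\eta\in\mathbb R^H$ with rationally independent coordinates. Let $p$ minimize $\eta\cdot p$ among supporting prices, and let $K$ be its support.

By optimality, $\eta|_K$ is a nonnegative combination of the vectors $(a_{tj}-a_{ti})|_K$, where $i$ is the assigned option of a tied worker and $j$ is another of her best options. Rational independence forces these vectors to span $\mathbb R^K$. They are therefore a basis, and all coefficients are positive.

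Consequently $\eta|_K$ has a unique expression in the uses of the tied options in which each worker's coefficients sum to zero. Her assigned option is the only one with a negative coefficient. So $K$ and the tie pattern $\pi$ determine the total use $y_\pi\in\mathbb Z^K$ of the tied workers, and $\|y_\pi\|_1=O(k)$.

At a fixed $p$, the counts $Y_{tf}$ are independent Poisson variables with means $nq_tP_{tf}$. Let $S(p)$ be their total use on $K$. We apply the Mecke formula for Poisson processes [13] and the change of variables in (2). The probability that a stable arrangement exists and the conclusion of Lemma 5 holds is at most
$$\sum_K\int\sum_\pi|\det\pi|\,W_\pi(p)\,\Pr\big[Y\text{ is }\delta\text{-typical},\ S(p)=\lambda^n|_K-y_\pi\big]\,dp. \tag{8}$$
The integral is over $\delta$-typical $p$ with support $K$. The weight $W_\pi$ is the product, over tied workers, of $n$ times (4). Only firms that are not ordinary have quotas outside $K$, so at most $e^{\epsilon k}$ sets $K$ contribute.

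**Step 2: ties among three or more options.** We claim that
$$\sum_\pi|\det\pi|\,W_\pi\le e^{O(k/N)}\,n^{|K|}Z_1. \tag{9}$$
Consider a worker tied among $\ell+1\ge3$ options. Omit one of them, and replace her directions by the $\ell$ margins $(t,0,f)$ of the remaining firms. If $0$ is among her options, omit $0$. By multilinearity, $|\det\pi|$ is at most the sum of $|\det B|$ over all choices of omitted options, where $B$ is the resulting set of margins.

Conversely, $\pi$ and these choices are recovered from $B$ by choosing disjoint groups of its margins $(t,0,f)$, each of one type and of size $\ell\ge2$, and an omitted option for each group. By (4), after summing over its omitted option, a group multiplies the weight $n^{|K|}\nu_B$ by at most $nq_t\,\ell!/(nq_tP_{t0})^\ell$. There are at most $\binom k\ell$ groups of a given type and size. The total factor is therefore at most
$$\exp\Big(\sum_t\sum_{\ell\ge2}nq_t\Big(\frac{k}{nq_tP_{t0}}\Big)^\ell\Big)=e^{O(k/N)},$$
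which proves (9).

**Step 3: smoothing the quotas.** Let $h(z)=\prod_{i\in K}\frac\epsilon2e^{-\epsilon|z_i|}$, a probability density on $\mathbb R^K$. Put $\Lambda(p)=\mathbb E\,h(S(p)-\lambda^n|_K)$. We claim that the probability in (8) is at most $e^{O(\epsilon k)}\Lambda(p)$.

Call a firm *good* if it is ordinary and $|Y_{tf}-N\omega_t|\le\sqrt\delta N$ for all $t$. For typical counts, all but $O(\sqrt\delta\,k)$ firms are good. There are at most $e^{\epsilon k}$ possibilities for the set of good firms, and we fix one.

Let $z\in\mathbb Z^K$ vanish outside the good firms and satisfy $\|z\|_\infty\le\epsilon^{-2}$. We can add $z$ to total use by shifting the counts of the types in a fixed column basis of $A$. Each count moves by at most $r\epsilon^{-2}$. The shift is injective, and each unit step changes a Poisson probability by a factor $1+O(\sqrt\delta+\epsilon^{-2}/N)$. For small $\delta$ and large $N$, the probability in (8), with this set of good firms, is thus at most
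$$e^{\epsilon k}\Pr[S(p)=\lambda^n|_K-y_\pi+z].$$

Multiply by $h(z)$ and sum over these $z$. We have
$$\sum_zh(z)\ge(1-\epsilon)^{rk}(\epsilon/2)^{O(\sqrt\delta k)}\ge e^{-O(\epsilon k)},\qquad h(z)\le e^{\epsilon\|y_\pi\|_1}h(z-y_\pi).$$
The claim follows.

**Step 4: normalization.** Fix $K$, and let $\Phi$ be the convex function on $\mathbb R^K$ from the proof of Theorem 1. Consider the prices at which the tie pattern is a basis $B$ of margins. At such a price, $-\partial\Phi(p)$ is a parallelepiped of volume $|\det B|$. Its points lie within $\ell_1$-distance $O(k)$ of the use of the untied workers.

Subdifferentials at distinct prices have disjoint interiors. The integrals of $h(\,\cdot-\lambda^n|_K)$ over these parallelepipeds therefore sum to at most one. Taking expectations as in (8) gives
$$\int n^{|K|}Z_2(p)\,\Lambda(p)\,dp\le e^{O(\epsilon k)}. \tag{10}$$

Now insert (9), Step 3 and Lemma 4 into (8), and apply (10). The sum (8) is at most $\exp(-ck+O(\epsilon k)+O(k/N))$. The constant $c$ does not depend on $\epsilon$, $\delta$ or $N$, so this tends to zero for small $\epsilon$ and large $N$. Lemma 5 completes the proof. ∎

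## 6 Conclusion and Future Work

We determined the limiting probability that a large market with transfers and overlapping quotas has a stable arrangement. Adding workers restores existence only in the unimodular case. With many symmetric firms and logit values, nonexistence becomes the typical outcome once the displacement matrix has spectral radius above one.

Several questions remain. We have not treated the critical case $\rho=1$, or the case $\rho<1$ with firms of bounded size. When a firm's own quota matrix is not totally unimodular, Lemma 2 can fail, and a different formula is needed. Finally, our results concern exact stability and are consistent with the existence of approximate equilibria. It would be useful to know how large a subsidy is needed above the threshold.

## References

1. D. Jalota, M. Ostrovsky, M. Pavone. Matching with transfers under distributional constraints. arXiv:2202.05232, 2022.
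2. E. Azevedo, E. G. Weyl, A. White. Walrasian equilibrium in large, quasilinear markets. *Theoretical Economics*, 2013.
3. V. Danilov, G. Koshevoy, K. Murota. Discrete convexity and equilibria in economies with indivisible goods and money. *Mathematical Social Sciences*, 2001.
4. E. Baldwin, P. Klemperer. Understanding preferences: "demand types", and the existence of equilibrium with indivisibilities. *Econometrica*, 2019.
5. L. Shapley, M. Shubik. The assignment game I: The core. *International Journal of Game Theory*, 1971.
6. A. Kelso, V. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica*, 1982.
7. S. Bikhchandani, J. Mamer. Competitive equilibrium in an exchange economy with indivisibilities. *Journal of Economic Theory*, 1997.
8. F. Kojima, N. Sun, N. N. Yu. Job matching under constraints. *American Economic Review*, 2020.
9. T. Nguyen, R. Vohra. (Near-)substitute preferences and equilibria with indivisibilities. *Journal of Political Economy*, 2024.
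10. F. Kojima, P. Pathak, A. Roth. Matching with couples: Stability and incentives in large markets. *Quarterly Journal of Economics*, 2013.
11. I. Ashlagi, M. Braverman, A. Hassidim. Stability in large matching markets with complementarities. *Operations Research*, 2014.
12. R. Gomory. On the relation between integer and noninteger solutions to linear programs. *PNAS*, 1965.
13. R. Schneider, W. Weil. *Stochastic and Integral Geometry*. Springer, 2008.
14. G. Kalai. Enumeration of Q-acyclic simplicial complexes. *Israel Journal of Mathematics*, 1983.
15. R. Lyons. Determinantal probability measures. *Publications Mathématiques de l'IHÉS*, 2003.
16. A. Mészáros. The homology torsion growth of determinantal hypertrees. arXiv:2506.14694, 2025.
17. E. Gioan. Enumerating degree sequences in digraphs and a cycle–cocycle reversing system. *European Journal of Combinatorics*, 2007.
18. M. Krivelevich, B. Sudakov. The phase transition in random graphs: A simple proof. *Random Structures & Algorithms*, 2013.
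19. E. Budish, Y.-K. Che, F. Kojima, P. Milgrom. Designing random allocation mechanisms: Theory and applications. *American Economic Review*, 2013.
20. E. Choo, A. Siow. Who marries whom and why. *Journal of Political Economy*, 2006.
21. V. Vapnik, A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. *Theory of Probability and Its Applications*, 1971.

## A Additional Proofs

### A.1 Proof of Lemma 1

The probability $P_{ti}(p)$ is the joint distribution function of $(\alpha_j-\alpha_i)_{j\ne i}$, evaluated at $(p\cdot(a_{tj}-a_{ti}))_{j\ne i}$. Its partial derivative in coordinate $j$ is the intensity of the type-$t$ margin between $i$ and $j$, divided by $q_t$. The intensities are positive, and the tail bound on $\varphi_t$ makes them continuous by dominated convergence. Pairing the terms for $(i,j)$ and $(j,i)$ gives
$$D'(p)=-\sum_{e=(t,i,j)}\nu_e(p)\,(a_{tj}-a_{ti})(a_{tj}-a_{ti})^\top .$$

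For $\lambda>0$, the function $\mathbb E\max_j(\alpha_j-p\cdot a_{tj})+\lambda\cdot p$ is coercive on $p\ge0$ and has gradient $\lambda-D(p)$. A minimizer $p^*$ satisfies $D(p^*)\le\lambda$, with equality on its support $K$. Let $K'\supseteq K$ be the set on which equality holds.

If $K'\ne K$, then $\lambda|_{K'}$ lies in the image of a $C^1$ map from $\mathbb R^K$ to $\mathbb R^{K'}$. If the rows in $K$ are dependent, then $\lambda|_K$ lies in a proper subspace. Each case confines $\lambda$ to a null set, and there are finitely many pairs $(K,K')$. ∎

### A.2 Proof of Lemma 3

Put $m_\ell=\mathbf 1^\top M^{\ell-1}\mathbf 1$, which decays exponentially because $\rho<1$. A *loop* is a directed path of slots at distinct firms whose last slot targets the firm of its first slot. The expected number of loops with $\ell$ slots is at most $m_\ell$.

Call a selection *bad* if some firm of a loop has a slot that is outside the loop and lies on a cycle. Follow that cycle from this slot until it first targets a firm of the loop or a firm it has already passed. This produces a second path, with $j$ slots say, all but the first at new firms. A union bound gives
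$$\Pr[\text{bad}]\le\sum_{\ell,j\ge1}m_\ell\cdot\ell\,m_j\cdot\frac{\ell+j}{k}=O(1/k).$$

Suppose the selection is not bad. Following a cycle until a firm first repeats produces a loop. The next slot of the cycle belongs to the loop's first firm, so it must be the loop's first slot. Hence every cycle is simple. If two cycles share a firm, they use the same slot there. They then share the next firm, and by induction they coincide. This proves the first claim.

The expected number of positive simple cycles of length $\ell$ is
$$\frac{(k)_\ell}{k^\ell}\,\mu_\ell,\qquad\mu_\ell=\frac{\operatorname{tr}M^\ell+\operatorname{tr}\widetilde M^\ell}{2\ell}.$$
Fix $L$, and let $X$ count these cycles for $\ell\le L$. In the $j$th factorial moment of $X$, tuples of cycles on disjoint sets of firms contribute $(\sum_{\ell\le L}\mu_\ell)^j+o(1)$. Any other tuple of distinct cycles has more slots than firms. Each slot's target costs a factor of at most $1/k$, so these tuples contribute $O(1/k)$. Hence $X$ converges in law to a Poisson variable with mean $\sum_{\ell\le L}\mu_\ell$.

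The expected number of longer positive simple cycles is at most $\sum_{\ell>L}\mu_\ell$, which tends to zero as $L\to\infty$. The required limit is therefore
$$\exp\Big(-\sum_\ell\mu_\ell\Big)=\sqrt{\det(I-M)\det(I-\widetilde M)}.\qquad∎$$

### A.3 Proof of Lemma 5

All statements below hold with probability tending to one as $k\to\infty$.

Let $x^*$ assign every worker her best option at $p^*$. Its counts are independent Poisson variables with means $N\omega_t$, so their total deviation from these means is $O(k\sqrt N)$. Dismiss randomly chosen workers until every count is at most $\lfloor N\omega_t\rfloor$. The resulting assignment is feasible. A hired worker's match value has a law that does not depend on $k$ and has finite mean, so the value lost is $O(k\sqrt N)$.

Let $x$ be an integral optimum. A worker's *regret* is her best net value at $p^*$ minus her net value at $p^*$ under $x$. Writing $V$ for total value and $S$ for total use,
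$$\text{total regret}=V(x^*)-V(x)+p^*\cdot(S(x)-S(x^*))\le O(k\sqrt N)+p^*\cdot(\lambda^n-S(x^*))=O(k\sqrt N).$$

The gap between a worker's two highest net values exceeds $s\ge0$ with probability
$$\sum_j\frac{P_{tj}}{P_{tj}+e^s(1-P_{tj})}\ge e^{-s}.$$
Thus at most $2nN^{-1/4}$ workers have a gap of at most $N^{-1/4}$. Any other worker whom $x$ and $x^*$ assign differently has regret at least $N^{-1/4}$. So $x$ and $x^*$ differ on $O(nN^{-1/4})$ workers. Since at most $rk$ workers are tied at $p$, the counts of the untied workers are $\delta$-typical for large $N$.

It remains to pass from counts to choice probabilities. Break ties toward the lowest index. For a finite sample of one type, the choices at any $p$ are then the strict choices at slightly perturbed option prices. Two different profiles of strict choices cannot have the same counts, since each would have a larger total value than the other.

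A sample of $\ell$ workers therefore has at most $\binom{\ell+k}{k}^{|T|}$ choice profiles as $p$ varies. Consider the events that a worker's type and choice at $p$ lie in a given subset of $T\times\{0,\dots,k\}$. This class of events has growth function
$$\Pi(\ell)\le2^{|T|(k+1)}\binom{\ell+k}{k}^{|T|},$$
which is $e^{O(k\log N)}$ for $\ell=O(n)$.

The Vapnik–Chervonenkis inequality [21] states that, in a sample of size $\ell\ge2/s^2$, some empirical frequency in the class differs from its probability by more than $s$ with probability at most $4\Pi(2\ell)e^{-\ell s^2/8}$. We condition on the number of workers, which is $(1+o(1))n$. For any fixed $s>0$ and large $N$, the bound tends to zero.

Empirical choice frequencies are thus uniformly close in total variation to $(q_tP_{tj}(p))_{t,j}$. We showed above that the empirical frequencies at a supporting price $p$ and at $p^*$ differ by $O(N^{-1/4})$. Hence $p$ is $\delta$-typical for large $N$. ∎
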